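\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[The Geronimo-Woerdeman theorem]{A short proof of the
Geronimo-Woerdeman theorem on Bernstein-Szeg\H{o} measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geronimo and Woerdeman determined when a measure on the two
dimensional torus shares its moments, up to a given degree, with a
Bernstein-Szeg\H{o} measure of that degree. We give a short,
self-contained proof of both directions of their theorem. Necessity
comes from the projections onto four half planes. In the sufficiency,
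the inequality $t+1/t\geq 2$ replaces the theory of matrix orthogonal
polynomials. Knese's stability criterion and the Cole-Wermer sums of
squares formula follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prelude}

On the unit circle, every positive definite Toeplitz matrix is the
moment matrix of a weight $1/|p|^2$, where $p$ is a polynomial of the
corresponding degree with no zeros in the closed disk. On the 2-torus
an extra condition is needed, and Geronimo and Woerdeman \cite{GW1}
found it. Their theorem is the central subject of Knese's paper
\cite{K1}, which recasts it in terms of reproducing kernels.

The theorem makes three assertions: the condition is necessary, it
forces a certain polynomial $p$ to be stable, and it forces $1/|p|^2$
to have the prescribed moments. The first two are proved in \cite{K1},
and for the third the reader is sent to \cite{GW1}. We prove all three
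in Sections \ref{sec:kernel}--\ref{sec:match}, using only Fourier
series, orthogonal projections, and the spectral theorem for Hermitian
matrices.

The main saving is that we never compute the moments of $1/|p|^2$.
They are identified by the following uniqueness theorem, which makes no
mention of stability or of the extra condition.

\begin{theorem}\label{thm:unique}
Let $\rho$ be a finite positive measure on $\T^2$ which defines an
inner product on the polynomials of degree at most $(n,m)$. In that
space, let $e_1,\dots,e_{n+m+1}$ be an orthonormal basis for the
orthogonal complement of the polynomials of degree at most
$(n-1,m-1)$. Then the restriction of $\sum_i|e_i|^2$ to $\T^2$
determines the inner product.
\end{theorem}

The proof is in Section \ref{sec:match}.

\subsection{Notations and conventions}

The integers $n,m\geq1$ are fixed. We write $\D$ for the open unit
disk, $\T$ for its boundary, and $\sigma$ for normalized Lebesgue
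measure on $\T^2$. A polynomial is \emph{stable} if it does not vanish
on $\overline{\D}^2$. Four spaces of polynomials are used throughout:
\[
\begin{aligned}
H&=\operatorname{span}\{z^jw^k: 0\leq j\leq n,\ 0\leq k\leq m\},\\
A&=\operatorname{span}\{z^jw^k: 0\leq j\leq n,\ 0\leq k< m\},\\
B&=\operatorname{span}\{z^jw^k: 0\leq j< n,\ 0\leq k\leq m\},\\
C&=\operatorname{span}\{z^jw^k: 0\leq j< n,\ 0\leq k< m\}.
\end{aligned}
\]
The \emph{reflection} of $f\in H$ is
$\tilde f(z,w)=z^nw^m\overline{f(1/\bar z,1/\bar w)}\in H$.

\subsection{Measures on $\T^2$}

A finite positive measure $\rho$ is \emph{nondegenerate} if
$\ip{f}{g}_\rho=\int f\bar g\,d\rho$ is positive definite on $H$. The
nonconstant monomials span a hyperplane in $H$, so there is then exactly
one $p=p_\rho\in H$ with
\[
p\perp_\rho z^jw^k \text{ for all nonconstant } z^jw^k\in H,\qquad
\|p\|_\rho=1,\qquad p(0,0)>0.
\]
Here is the theorem we are after. It is Theorem 1.5, restated as Theorem
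2.1, in \cite{K1}. We do not need $\rho$ to have mass one.

\begin{theorem}[Geronimo-Woerdeman]\label{thm:main}
Let $\rho$ be nondegenerate and let $p=p_\rho$. The following are
equivalent.
\begin{enumerate}
\item The polynomial $p$ is stable, and $d\sigma/|p|^2$ induces the
same inner product on $H$ as $\rho$.
\item With respect to $\rho$, each $f\in A$ which is orthogonal to $C$
is also orthogonal to $z^jw^m$ for $0\leq j<n$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs}

The proofs of Geronimo and Woerdeman \cite{GW1,GW2} treat a polynomial
in $(z,w)$ as a vector polynomial in $z$. They rest on the theory of
matrix orthogonal polynomials on the circle, including its stability
and spectral matching theorems. Extensions to wider classes of $p$
appear in \cite{K2,GI,GIK2}. Theorem \ref{thm:unique} replaces this
matrix theory, and we have not found it in the literature. The
inequality in its proof is standard: it expresses the concavity of the
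log-determinant of a Schur complement, and belongs to the circle of
maximum entropy ideas described in \cite{L}.

In \cite{K1,GIK1,GIK2}, the implication (1)$\Rightarrow$(2) is obtained
by constructing a one variable Christoffel-Darboux kernel with a
parameter and working out its orthogonality relations. Closer to our
Section \ref{sec:bs} is the method of Ball, Sadosky and Vinnikov
\cite{BSV}, as simplified by Bickel \cite{B} and by Bickel and Knese
\cite[Section 2]{BK}. They use half planes of Fourier coefficients to
find maximal shift invariant subspaces of $H^2\ominus\phi H^2$, for
$\phi$ inner. The use of half planes is theirs. We observe that it
suffices to list which of the half plane projections commute.

Section \ref{sec:kernel} owes the most to \cite{K1}. The rules for
kernels, the three term form \eqref{eq:CD} of the Geronimo-Woerdeman
Christoffel-Darboux formula, and the idea of excluding boundary zeros
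by orders of vanishing all come from there. We only shorten the
derivations.

There is also a geometric treatment by H.~J. Landau and Z.~Landau
\cite{LL}, in whose language (2) says that $A$ and $B$ meet at right
angles. We know that paper through \cite{GIK2} and have not been able
to consult its text, so the comparisons above do not cover it.

\section{Notation and Restatement}\label{sec:note}

Only finitely many moments of $\rho$ matter. From now on we therefore
allow $\rho$ to be any \emph{positive form}: a linear functional on
$\operatorname{span}\{z^jw^k:|j|\leq n,\ |k|\leq m\}$, viewed as a space
of functions on $\T^2$, for which $\ip{f}{g}_\rho=\rho(f\bar g)$ is an
inner product on $H$. Theorems \ref{thm:unique} and \ref{thm:main} will
be proved in this generality, at no extra cost.

Since $B$ is spanned by $C$ and the $z^jw^m$ with $0\leq j<n$,
condition (2) says that $A\ominus C\perp B$. Equivalently,
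\begin{equation}\label{eq:AO}
A\ominus C\ \perp\ B\ominus C. \tag{AO}
\end{equation}
As in \cite{K1} we call this \emph{automatic orthogonality}. It treats
the two variables symmetrically.

For a subspace $V\subset H$ with $\rho$-orthonormal basis $\{e_i\}$, put
\[
K_\rho V=\sum_i|e_i|^2 .
\]
This function on $\C^2$ is the diagonal of the reproducing kernel of
$V$. Its value at a point is the squared norm of evaluation there, so
it does not depend on the basis. Complements inside $K_\rho(\cdot)$ are
taken with respect to $\rho$, and we omit the subscript when only one
form is present.

\section{Reproducing Kernels and Stability}\label{sec:kernel}

Three facts are immediate from the definitions.
\begin{itemize}
\item If $V\subset W$, then $K(W\ominus V)=KW-KV$.
\item If $V$ and $zV$ lie in $H$, then multiplication by $z$ is
isometric on $V$, so $K(zV)=|z|^2KV$. The same holds for $w$.
\item Reflection is anti-unitary on $H$, because $\tilde f=z^nw^m\bar f$
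on $\T^2$. It carries $A$, $B$, $C$ onto $wA$, $zB$, $zwC$.
\end{itemize}

\begin{proposition}\label{prop:CD}
Suppose $\rho$ satisfies \eqref{eq:AO} and let $p=p_\rho$. Then on $\C^2$
\begin{equation}\label{eq:CD}
\begin{aligned}
|p|^2-|\tilde p|^2={}&(1-|w|^2)K(A\ominus C)+(1-|z|^2)K(B\ominus C)\\
&+(1-|z|^2)(1-|w|^2)KC.
\end{aligned}
\end{equation}
Moreover, for $(z,w)\in\T^2$,
\begin{equation}\label{eq:torus}
K(H\ominus C)(z,w)=|\tilde p(z,w)|^2+
\lim_{r\to1}\frac{|p(rz,rw)|^2-|\tilde p(rz,rw)|^2}{1-r^2}.
\end{equation}
\end{proposition}

\begin{proof}
The unit vector $\tilde p$ is orthogonal to all monomials of $H$ other
than $z^nw^m$, and these span $A+B$. So \eqref{eq:AO} gives an
orthogonal decomposition
\begin{equation}\label{eq:split}
H=C\oplus(A\ominus C)\oplus(B\ominus C)\oplus\C\tilde p .
\end{equation}
Its reflection is
\[
H=zwC\oplus(wA\ominus zwC)\oplus(zB\ominus zwC)\oplus\C p .
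\]
Computing $KH$ from each of them,
\[
KA+KB-KC+|\tilde p|^2=|w|^2KA+|z|^2KB-|zw|^2KC+|p|^2,
\]
which rearranges to \eqref{eq:CD}. By \eqref{eq:CD}, the limit in
\eqref{eq:torus} is the value of $K(A\ominus C)+K(B\ominus C)$ at
$(z,w)$. Hence \eqref{eq:torus} follows from \eqref{eq:split}.
\end{proof}

The next proof adapts the classical argument which locates the zeros
of orthogonal polynomials on the circle (see \cite{L,Simon}).

\begin{corollary}\label{cor:stable}
If $\rho$ satisfies \eqref{eq:AO}, then $p=p_\rho$ is stable.
\end{corollary}

\begin{proof}
Since $1\in C$ we have $KC>0$, so by \eqref{eq:CD} there are no zeros
in $\D^2$. By symmetry it remains to exclude a zero $(a,b)$ with
$|a|=1$ and $|b|\leq1$.

If $f\in C$ and $(z-a)f\perp C$, then
\[
\|f\|^2=\|zf\|^2=\|(z-a)f\|^2+\|af\|^2,
\]
so $f=0$. Thus $(z-a)C$ and $A\ominus C$ intersect trivially, and by
counting dimensions they span $A$. Write $1=(z-a)f+g$ with $f\in C$
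and $g\in A\ominus C$. Then $g(a,w)=1$ for all $w$. As
$K(A\ominus C)\geq|g|^2/\|g\|^2$, formula \eqref{eq:CD} gives
\[
|p(a,w)|^2\geq(1-|w|^2)/\|g\|^2\qquad(|w|\leq1).
\]
This excludes $|b|<1$. It also excludes $|b|=1$, because a zero there
would make $|p(a,rb)|^2=O((1-r)^2)$ as $r\nearrow1$.
\end{proof}

\section{Bernstein-Szeg\H{o} Measures and Four Half Planes}\label{sec:bs}

\begin{theorem}\label{thm:bs}
Let $q\in H$ be stable with $q(0,0)>0$, and let $d\mu=d\sigma/|q|^2$.
Then $p_\mu=q$, and $\mu$ satisfies \eqref{eq:AO}.
\end{theorem}

\begin{proof}
Clearly $\mu$ is nondegenerate and $\|q\|_\mu=1$. For $f\in H$ we have
$\ip{f}{q}_\mu=\int (f/q)\,d\sigma=f(0,0)/q(0,0)$. Hence $p_\mu=q$.

The spaces $L^2(\sigma)$ and $L^2(\mu)$ consist of the same functions,
and multiplication by $q$ and multiplication by $\tilde q$ are both
unitary maps $L^2(\sigma)\to L^2(\mu)$. Write $[j\geq0]$ for the closed
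span of the $z^jw^k$ with $j\geq0$ and $k\in\mathbb{Z}$, and similarly
for other half planes. Both $q$ and $1/q$ have absolutely convergent
Fourier series supported in $j,k\geq0$. So multiplication by $q$ maps
each of $[j\geq0]$, $[k\geq0]$ onto itself, and multiplication by
$\bar q$ maps each of $[j<n]$, $[k<m]$ onto itself. Since
$\tilde q=z^nw^m\bar q$, we obtain
\[
\begin{aligned}
R&:=[j\geq0]=q\,[j\geq0], &\qquad L&:=[j<n]=\tilde q\,[j<0],\\
U&:=[k\geq0]=q\,[k\geq0], & D&:=[k<m]=\tilde q\,[k<0].
\end{aligned}
\]

Let $P_V$ denote orthogonal projection onto $V$ in $L^2(\mu)$. The half
plane projections of $L^2(\sigma)$ all commute. Transporting them by
$q$ shows that $P_R$ commutes with $P_U$, and transporting them by
$\tilde q$ shows that $P_D$ commutes with $P_L$. Next, because
$\tilde q$ is a polynomial,
\[
L^\perp=\tilde q\,[j\geq0]\subset R,\qquad
D^\perp=\tilde q\,[k\geq0]\subset U.
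\]
So $P_R$ commutes with $P_L$, and $P_D$ with $P_U$. In short,
\emph{each of $P_R,P_D$ commutes with each of $P_L,P_U$.}

A self-adjoint operator which commutes with $P_V$ and $P_W$ leaves
$V\cap W$ invariant, and so commutes with $P_{V\cap W}$. Using this
twice, we find that $P_{R\cap D}$ commutes with $P_{L\cap U}$. Their
product is therefore the projection onto $R\cap D\cap L\cap U=C$. Now
$A\subset R\cap D$, so for $f\in A\ominus C$
\[
P_{L\cap U}f=P_{L\cap U}P_{R\cap D}f=P_Cf=0.
\]
Since $B\subset L\cap U$, this gives $f\perp B$.
\end{proof}

\section{Matching the Moments}\label{sec:match}

\begin{lemma}\label{lem:basis}
Let $\rho,\mu$ be positive forms and let $V$ be a subspace of $H$. If
$K_\rho(H\ominus V)=K_\mu(H\ominus V)$ on $\T^2$, then some
$\rho$-orthonormal basis of $H\ominus_\rho V$ is also a
$\mu$-orthonormal basis of $H\ominus_\mu V$.
\end{lemma}

\begin{proof}
Identifying $H/V$ with each of the two complements gives it two inner
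products. By the spectral theorem it has a basis which is orthogonal
for both. After normalizing, we get a $\rho$-orthonormal basis
$\{e_i\}$ of $H\ominus_\rho V$ and a $\mu$-orthonormal basis $\{f_i\}$
of $H\ominus_\mu V$ such that
\[
e_i=t_if_i+v_i,\qquad t_i>0,\quad v_i\in V.
\]
By the Pythagorean theorem, $\|e_i\|_\mu^2=t_i^2+\|v_i\|_\mu^2$ and
$\|f_i\|_\rho^2\geq t_i^{-2}$. The function $\sum_i(|e_i|^2-|f_i|^2)$
vanishes on $\T^2$. Applying $\mu-\rho$ to it,
\[
0=\sum_i\bigl(\|e_i\|_\mu^2+\|f_i\|_\rho^2-2\bigr)
\geq\sum_i\bigl((t_i-t_i^{-1})^2+\|v_i\|_\mu^2\bigr).
\]
Hence $t_i=1$ and $v_i=0$, that is, $e_i=f_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose $K_\rho(H\ominus C)=K_\mu(H\ominus C)$ on $\T^2$. The lemma
gives a common orthonormal basis $\{e_i\}$ of $H\ominus C$, and then
$\{\tilde e_i\}$ is a common orthonormal basis of $H\ominus zwC$. Thus
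for both $K=K_\rho$ and $K=K_\mu$, and on all of $\C^2$,
\[
KH-KC=\sum_i|e_i|^2,\qquad KH-|zw|^2KC=\sum_i|\tilde e_i|^2 .
\]
These equations determine $KH$ where $|zw|\neq1$, and so everywhere by
continuity. Hence $K_\rho H=K_\mu H$. By the lemma with $V=\{0\}$, the
two inner products on $H$ share an orthonormal basis, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:AO} depends only on the inner product on $H$, so
(1) implies (2) by Theorem \ref{thm:bs}.

Assume (2). Then $p$ is stable by Corollary \ref{cor:stable}. By
Theorem \ref{thm:bs}, the measure $d\mu=d\sigma/|p|^2$ also satisfies
\eqref{eq:AO}, and $p_\mu=p$. So \eqref{eq:torus} applies to $\rho$ and
to $\mu$ with the same right hand side. Therefore
$K_\rho(H\ominus C)=K_\mu(H\ominus C)$ on $\T^2$, and by Theorem
\ref{thm:unique} the two inner products agree on $H$.
\end{proof}

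\section{Conclusions and Commentary}

The proof of the main theorem is now complete. We close by recovering
its original formulation and the two applications given in \cite{K1}.
The last two deductions follow Knese's arguments.

\subsection{The rank condition}

In \cite{GW1}, condition (2) appears as the requirement that the matrix
of inner products between the monomials of $zB$ and those of $wA$ have
rank $nm$. By reflection, this rank is that of the pairing between
$B=C\oplus(B\ominus C)$ and $A=C\oplus(A\ominus C)$. The pairing is
block diagonal, and its first block has rank $\dim C=nm$. So the rank
is $nm$ exactly when the second block vanishes, which is \eqref{eq:AO}.

\subsection{Sums of squares}

The following is the formula of Cole and Wermer \cite{CW}, from which
And\^{o}'s inequality can be derived.

\begin{corollary}
If $q\in H$ has no zeros in $\D^2$, there are $E_1,\dots,E_n\in B$ and
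$F_1,\dots,F_m\in A$ with
\[
|q|^2-|\tilde q|^2=(1-|z|^2)\sum_{j=1}^n|E_j|^2+(1-|w|^2)\sum_{k=1}^m|F_k|^2 .
\]
\end{corollary}

\begin{proof}
We may assume $q(0,0)>0$. If $q$ is stable, then by Theorem
\ref{thm:bs} formula \eqref{eq:CD} holds for $d\sigma/|q|^2$ with $p=q$.
Since $K(A\ominus C)+(1-|z|^2)KC=K(A\ominus zC)$, we can take
orthonormal bases $\{E_j\}$ of $B\ominus C$ and $\{F_k\}$ of
$A\ominus zC$. Their norms in $L^2(\sigma)$ are at most
$\max_{\overline{\D}^2}|q|$. In general, apply this to $q(rz,rw)$ and
let $r\nearrow1$ along a sequence for which all the $E_j$ and $F_k$
converge.
\end{proof}

\subsection{The stability criterion}

\begin{corollary}[{Knese \cite[Theorem 1.1]{K1}}]
A polynomial $q\in H$ is stable exactly when
\begin{equation}\label{eq:crit}
|q|^2-|\tilde q|^2\geq c(1-|z|^2)(1-|w|^2)\quad\text{on }\overline{\D}^2
\end{equation}
for some $c>0$. For stable $q$, one may take $1/c=\int|q|^{-2}d\sigma$.
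\end{corollary}

\begin{proof}
Let $q$ be stable, normalized so that $q(0,0)>0$, and let
$d\mu=d\sigma/|q|^2$. Since $1\in C$ we have $K_\mu C\geq1/\mu(\T^2)$,
so \eqref{eq:crit} follows from Theorem \ref{thm:bs} and \eqref{eq:CD}.

Conversely, assume \eqref{eq:crit} and suppose $q(a,b)=0$ with
$(a,b)\in\overline{\D}^2$. The point is not in $\D^2$, so say $|a|=1$.
If $|b|<1$, then $|q(ra,b)|^2=O((1-r)^2)$ contradicts \eqref{eq:crit}.
If $|b|=1$, put $h(s)=e^{-(n+m)s}|q(e^sa,e^sb)|^2$. For $s<0$,
inequality \eqref{eq:crit} at $(e^sa,e^sb)$ reads
\[
e^{(n+m)s}\bigl(h(s)-h(-s)\bigr)\geq c(1-e^{2s})^2 .
\]
But $h$ is smooth and has a minimum at $0$, so $h'(0)=0$ and the left
side is $O(|s|^3)$. The right side is asymptotic to $4cs^2$, a
contradiction.
\end{proof}

\end{document}
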